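\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\gap}{\operatorname{gap}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Nearest points, and a short proof of the Radon and Tverberg type
theorems for unions of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon and Smorodinsky proved Radon and Tverberg type theorems for unions of
convex sets by means of the VC-dimension and an extension of it. We prove
both theorems by one short argument that quotes only Carath\'eodory's
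theorem. The argument also lowers the logarithmic factor in the best known
general Tverberg type bound.
\end{abstract}

\section{Introduction}\label{sec:intro}

By Radon's theorem, $d+2$ points in $\R^d$ can always be split into two parts
whose convex hulls meet. Tverberg found the extension to any number of parts.
We write $\CH(X)$ for the convex hull of $X$ and $[r]$ for $\{1,\ldots,r\}$.
Throughout, $d\ge1$ and $r\ge2$.

\begin{theorem}[Tverberg \cite{Tverberg}]
Every set of $(r-1)(d+1)+1$ points in $\R^d$ can be split into parts
$P_1,\ldots,P_r$ so that $\CH(P_1),\ldots,\CH(P_r)$ share a point.
\end{theorem}

In the 1970s Kalai asked what becomes of Radon's theorem when each part may
be covered by several convex sets instead of one.

\begin{definition}
A union of $s$ convex sets, some of which may be empty, is called
\emph{$s$-convex}. Fix positive integers $s_1,\ldots,s_r$. A partition
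$P=P_1\cup\cdots\cup P_r$ is \emph{bad} if there are $s_i$-convex sets
$C_i\supseteq P_i$ with $\bigcap_{i=1}^r C_i=\emptyset$, and \emph{good}
otherwise.
\end{definition}

Our partitions are ordered and may have empty parts, so a set of $n$ points
has $r^n$ of them. A partition with an empty part is bad.

\begin{problem}
How large is $f_r(d,s_1,\ldots,s_r)$, the least $n$ for which every set of
$n$ points in $\R^d$ has a good partition?
\end{problem}

For $r=2$ this function is written $f(d,s,t)$, and the question is
Problem~6.6 of B\'ar\'any and Kalai \cite{BK}, who obtain finiteness from
Ramsey theory. Put
\[
S=s_1s_2\cdots s_r,\qquad \sigma=s_1+s_2+\cdots+s_r .
\]
Alon and Smorodinsky \cite{AS} proved that
\begin{align}
f(d,s,t)&=O\bigl(dst\log(st+1)\bigr),\label{eq:AS1}\\
f_r(d,s_1,\ldots,s_r)&=O\bigl(dr^2\log r\cdot S\log(S+1)\bigr).\label{eq:AS2}
\end{align}
They enlarge the sets $C_i$ to unions of polyhedra with few facets, and bound
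the VC-dimension of such unions using Radon's theorem and the
Sauer--Shelah--Perles lemma. For \eqref{eq:AS2} they also introduce an
$r$-VC-dimension, which is bounded by a second use of that lemma.

Keller and Smorodinsky \cite{KS} developed a colorful version of this method.
Ge, Shu and Xu \cite{GSX} sharpened the count, using simultaneous separation
by halfspaces, the theorems of Helly and Radon, and again the
Sauer--Shelah--Perles lemma. For $r\le d+1$ their bound is
$O(dr^2S\log(rS))$; their bounds for larger $r$ are discussed in
Section~\ref{sec:special}. Improving on Chen et al.\ \cite{CGSWX}, they also
showed that
\begin{equation}\label{eq:lower}
f_r(d,s,\ldots,s)=\Omega\bigl((d-r+2)s^r\log(s+1)\bigr)
\qquad\text{for } d\ge r+2 .
\end{equation}

\subsection{The main results}

We give a direct proof of \eqref{eq:AS1} and \eqref{eq:AS2}, in the following
explicit form.

\begin{theorem}\label{thm:radon}
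$f(d,s,t)\le 1+24(d+1)\,st\ln(s+t)$.
\end{theorem}

This is the case $r=2$ of the next theorem.

\begin{theorem}\label{thm:tverberg}
$f_r(d,s_1,\ldots,s_r)\le 1+6(d+1)\,r^2S\ln\sigma$.
\end{theorem}

The bound \eqref{eq:AS1} follows because $s+t\le st+1$. The bound
\eqref{eq:AS2} follows because
$\ln\sigma\le\ln(rS)\le 3\ln r\cdot\ln(S+1)$.

The idea is easiest to see for two parts. A bad red--blue partition breaks
into $s$ red and $t$ blue pieces, with the hull of every red piece disjoint
from the hull of every blue piece. For each such pair, keep only the at most
$2(d+1)$ points needed to span the ends of a shortest segment between the two
hulls, and remember which piece each kept point came from. This small sample
already determines the color of every point. There are few samples, and so
there are few bad partitions.

Thus we count small subsets of the point set itself. No VC-dimension,
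Sauer--Shelah--Perles lemma or separation lemma is needed, and neither is
Radon's theorem. The geometry consists of Carath\'eodory's theorem and one
inner product identity.

The ingredients have earlier sources. The identity and the quantity that we
minimize come from Roudneff's proof of Tverberg's theorem \cite{Roudneff};
see also \cite{TV,BS}. Recovering a labeling from a few labeled points is the
\emph{sample compression} of Littlestone and Warmuth \cite{LW,FW}. Its
standard example is given by the support vectors of two linearly separable
sets, and a version that recovers only a list of possible labels is studied
in \cite{HMW}. The final comparison of $(r-1)^n$ with $r^n$ is taken from
\cite{AS}. Our contribution is the observation that Roudneff's step
compresses bad partitions, for every $r$ and all $s_1,\ldots,s_r$.

\begin{remark}
If all $s_i$ equal $s\ge2$, the logarithmic factor in
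Theorem~\ref{thm:tverberg} is $\ln(rs)$, while the factor $\log(rS)$ of
\cite{GSX} has order $r\log s$. For $d\ge 2r$ and $s\ge r$, the ratio between
the upper bound and the lower bound \eqref{eq:lower} therefore drops from
$O(r^3)$ to $O(r^2)$.
\end{remark}

\subsection{Structure}

Section~\ref{sec:prelim} contains the one lemma that we need, and
Section~\ref{sec:proof} completes the proof of both theorems. The later
sections are supplements. Section~\ref{sec:special} improves the bound when
$r$ is large compared to $d$, Section~\ref{sec:abstract} treats the version
for separable convexity spaces, and Section~\ref{sec:conclusion} raises a
question.

\section{Preliminaries: the gap between convex hulls}\label{sec:prelim}

Carath\'eodory's theorem (see \cite{Matousek}) says that for $A\subseteq\R^d$,
each point of $\CH(A)$ lies in the convex hull of at most $d+1$ points of $A$.

\begin{definition}
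The \emph{gap} of finite sets $A_1,\ldots,A_r\subset\R^d$ is
\[
\gap(A_1,\ldots,A_r)=\min\Bigl\{\sum_{i=1}^r\|x_i-z\|^2 \;:\;
x_i\in\CH(A_i),\ z\in\R^d\Bigr\}.
\]
It is $\infty$ if some $A_i$ is empty.
\end{definition}

For given $x_1,\ldots,x_r$ the unique best $z$ is their mean, so for nonempty
sets the minimum exists by compactness. The gap is zero exactly when the
hulls share a point. Enlarging the sets never increases it.

\begin{lemma}\label{lem:gap}
Let $A_1,\ldots,A_r\subset\R^d$ be finite sets with gap $g$.
\begin{enumerate}
\item[(i)] There are subsets $B_i\subseteq A_i$, with
$|B_i|=\min\{|A_i|,d+1\}$, whose gap is also $g$.
\item[(ii)] If $0<g<\infty$, then for every $p\in\R^d$ there is an $i$ such
that adding $p$ to $A_i$ strictly decreases the gap.
\end{enumerate}
\end{lemma}

\begin{proof}
If some $A_i$ is empty, any subsets of the stated sizes satisfy (i).
Otherwise let $x_1,\ldots,x_r,z$ attain the minimum. For (i), use
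Carath\'eodory's theorem to choose $B_i$ with $x_i\in\CH(B_i)$. For (ii),
note that $\sum_i(x_i-z)=0$, and hence
\[
\sum_{i=1}^r\langle p-x_i,\,x_i-z\rangle
=\Bigl\langle p-z,\ \sum_{i=1}^r(x_i-z)\Bigr\rangle-\sum_{i=1}^r\|x_i-z\|^2
=-g<0 .
\]
So $\langle p-x_i,x_i-z\rangle<0$ for some $i$. Moving this $x_i$ slightly
towards $p$ keeps it in $\CH(A_i\cup\{p\})$ and brings it closer to $z$.
\end{proof}

We also record a consequence of the inequality $ex\le 2e^{x/2}$. For $a,x>0$,
\begin{equation}\label{eq:calc}
e^x\le eax \quad\Longrightarrow\quad x\le 2\ln(2a).
\end{equation}

\section{Proof of Theorems~\ref{thm:radon} and~\ref{thm:tverberg}}
\label{sec:proof}

Put $k=(d+1)rS$. Let $P$ be a set of $n$ points in $\R^d$ all of whose
partitions are bad. We must show that $n\le 6rk\ln\sigma$, so we may assume
that $n\ge k$.

\paragraph{Each partition has a small sample.}
For each partition $P_1\cup\cdots\cup P_r$, fix $s_i$-convex sets
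$C_i\supseteq P_i$ with no common point. Split $P_i$ into disjoint, possibly
empty \emph{pieces} $P_{i,1},\ldots,P_{i,s_i}$, one inside each of the convex
sets that form $C_i$. Since $\CH(P_{i,j})\subseteq C_i$, each of the $S$
choices of one piece from every part has positive gap.

Apply Lemma~\ref{lem:gap}(i) to each of these choices. This selects at most
$k$ points in all; let $Q\subseteq P$ be a set of exactly $k$ points
containing them. Put $Q_{i,j}=Q\cap P_{i,j}$. Then $Q_{i,j}$ is nonempty
whenever $P_{i,j}$ is, and by monotonicity of the gap,
\begin{equation}\label{eq:same}
\gap(Q_{1,j_1},\ldots,Q_{r,j_r})=\gap(P_{1,j_1},\ldots,P_{r,j_r})>0
\qquad\text{for all } j_1,\ldots,j_r .
\end{equation}
Call the indexed family $(Q_{i,j})$ the \emph{sample} of the partition. It
consists of $k$ points of $P$, each with one of $\sigma$ labels $(i,j)$, so
there are at most $\binom nk\sigma^k$ samples.

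\paragraph{A sample rules out one part for each point.}
Fix a sample $(Q_{i,j})$ and a point $p\in P$. We claim that for some $i$, no
partition with this sample puts $p$ in its $i$th part.

Otherwise, for every $i\in[r]$ some partition $\Pi_i$ with this sample puts
$p$ in its $i$th part, say in the piece with label $(i,j_i)$. Then
$Q_{1,j_1},\ldots,Q_{r,j_r}$ are all nonempty, so their gap is finite, and it
is positive by \eqref{eq:same}. By Lemma~\ref{lem:gap}(ii) there is an $i$
such that adding $p$ to $Q_{i,j_i}$ decreases this gap. But after the
addition, all $r$ sets still lie in the corresponding pieces of $\Pi_i$.
Those pieces therefore have a smaller gap than
$Q_{1,j_1},\ldots,Q_{r,j_r}$, contradicting \eqref{eq:same} for $\Pi_i$.

\paragraph{Counting.}
By the claim, at most $(r-1)^n$ of the $r^n$ partitions have any given
sample. Hence
\begin{equation}\label{eq:count}
e^{n/r}\le\Bigl(\frac r{r-1}\Bigr)^n\le\binom nk\sigma^k
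\le\Bigl(\frac{en\sigma}{k}\Bigr)^k .
\end{equation}
For $x=n/(rk)$ this reads $e^x\le er\sigma x$. By \eqref{eq:calc} and
$2\le r\le\sigma$, we get $x\le2\ln(2r\sigma)\le6\ln\sigma$, as required.
\hfill$\Box$

\section{Improved bounds for many parts}\label{sec:special}

Helly's theorem (see \cite{Matousek}) says that if $r\ge d+1$ convex sets in
$\R^d$ have no common point, then some $d+1$ of them have no common point.
Ge, Shu and Xu \cite{GSX} used it to show that for $r\ge d+1$ the function
$f_r(d,s,\ldots,s)$ is both $O_d(rs^r\log(rs^r))$ and
$O_d(r^{d+2}s^{d+1}\log(rs))$. Their idea combines with our proof. The result
recovers the second bound, and replaces $\log(rs^r)$ by $\log(rs)$ in the
first.

\begin{theorem}\label{thm:many}
Let $r\ge d+1$ and $S'=\sum_{I}\prod_{i\in I}s_i$, where $I$ runs over the
subsets of $[r]$ of size $d+1$. Then
\[
f_r(d,s_1,\ldots,s_r)\le 1+8(d+1)^2\,r\min\{S,S'\}\ln\sigma .
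\]
\end{theorem}

\begin{proof}
We modify the proof in Section~\ref{sec:proof} in two ways.

First take $k=(d+1)^2S'$, and form the sample by applying
Lemma~\ref{lem:gap}(i) to all $S'$ choices of $d+1$ pieces from distinct
parts. The sample preserves the gaps of these choices and meets every
nonempty piece. In the proof of the claim, the hulls of
$Q_{1,j_1},\ldots,Q_{r,j_r}$ are nonempty and have no common point. By
Helly's theorem some $d+1$ of these sets have a positive finite gap, and
applying Lemma~\ref{lem:gap}(ii) to them gives the same contradiction. The
count is unchanged, so $n\le 6rk\ln\sigma$.

Next take $k=(d+1)^2S$. Given a partition, for each $J=(j_1,\ldots,j_r)$ use
Helly's theorem to choose a set $I_J\subseteq[r]$ of size $d+1$ such that the
pieces $P_{i,j_i}$, $i\in I_J$, have a positive, possibly infinite, gap. Apply
Lemma~\ref{lem:gap}(i) to these $S$ tuples only, and include the list $(I_J)$
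in the sample. In the proof of the claim, all the partitions $\Pi_i$ now
share the set $I_J$. Hence the sets $Q_{i,j_i}$, $i\in I_J$, are nonempty,
and their gap equals that of the corresponding pieces in each of these
partitions. Lemma~\ref{lem:gap}(ii) again gives a contradiction. There are at
most $r^{(d+1)S}\le r^k$ lists, so \eqref{eq:count} holds with $r\sigma$ in
place of $\sigma$. Thus $n\le 2rk\ln(2r^2\sigma)\le8rk\ln\sigma$.
\end{proof}

\section{Separable convexity spaces}\label{sec:abstract}

Alon and Smorodinsky note that their bounds extend to an abstract setting. A
\emph{convexity space} is a set $X$ with a family of subsets, called convex,
that contains $\emptyset$ and $X$ and is closed under intersections. A
\emph{halfspace} is a convex set with convex complement. The space is
\emph{separable} if, whenever two convex sets are disjoint, some halfspace
contains the first and misses the second. Its \emph{Radon number} is the
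least $D$ such that every set of at least $D$ points splits into two parts
whose convex hulls meet. Good and bad partitions are defined as before.

There are no distances here, so Lemma~\ref{lem:gap} is unavailable. For
completeness we show that the three steps of Section~\ref{sec:proof} still
give the abstract form of \eqref{eq:AS1} and \eqref{eq:AS2}, once samples are
replaced by traces of halfspaces. We claim no new method in this section: it
is the halfspace count of \cite{AS}, made separately for each choice of
convex components as in \cite{GSX}. It needs the Sauer--Shelah--Perles lemma
(see \cite{Matousek}): if $n\ge D$, a family of subsets of an $n$-element set
that shatters no set of more than $D$ elements has at most $(en/D)^D$
members. Here a set is \emph{shattered} if each of its subsets is its
intersection with a member of the family.

\begin{proposition}
In a separable convexity space with Radon number $D$, every finite set of
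more than $2Dr^2S\ln(2r^2S)$ points has a good partition.
\end{proposition}

\begin{proof}
Suppose that all partitions of a set $P$ of $n\ge D$ points are bad. No
halfspace separates two sets whose hulls meet. So halfspaces shatter no set
of $D$ or more points, and they have at most $(en/D)^D$ distinct
intersections with $P$.

For each partition, fix sets $C_i=\bigcup_{j=1}^{s_i}C_{i,j}\supseteq P_i$
with no common point, where the $C_{i,j}$ are convex. For each
$J=(j_1,\ldots,j_r)$, go through $C_{1,j_1},\ldots,C_{r,j_r}$ in order, and
replace the $i$th set by a halfspace $H_{J,i}$ that contains it and misses the
intersection of the other $r-1$ current sets. At the end
$\bigcap_iH_{J,i}=\emptyset$. Record the $rS$ sets $H_{J,i}\cap P$.

A record rules out one part for each $p\in P$. Indeed, suppose that for every
$i$ some partition with this record puts $p$ in its $i$th part, and thus in
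one of its sets $C_{i,j_i}$. For $J=(j_1,\ldots,j_r)$, the point $p$ then lies
in all $r$ recorded sets $H_{J,i}\cap P$, which is impossible. As in
\eqref{eq:count}, it follows that $e^{n/r}\le(en/D)^{DrS}$. Now apply
\eqref{eq:calc} with $x=n/(Dr^2S)$ and $a=r^2S$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

By \eqref{eq:lower}, Theorem~\ref{thm:tverberg} has the right order of
magnitude when $r$ is fixed, $d\ge r+2$ and the $s_i$ are equal. The
dependence on $r$ is less clear. One factor $r$ in our bound comes from the
size of the sample. The other comes from the fact that a sample is only shown
to rule out one part for each point. When all $s_i=1$, Tverberg's theorem
shows that a single factor $r$ suffices, and Theorem~\ref{thm:many} shows the
same for all $s_i$ when $d$ is fixed. Is
$f_r(d,s_1,\ldots,s_r)=O(drS\log\sigma)$ for all values of the parameters?

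\end{document}
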